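\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hyp}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\cp}{\mathcal P}
\newcommand{\ct}{\mathcal T}
\newcommand{\ch}{\mathcal H}
\newcommand{\cac}{\mathcal C}
\newcommand{\bX}{\mathbf X}
\newcommand{\bB}{\mathbf B}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\jp}[1]{\langle #1\rangle}

\begin{document}
\title{Convergence of the trapezoid rule for irregular integrands}
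\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The trapezoid rule is known to converge to the rough integral when a controlled process is integrated against a Gaussian process whose covariance has finite 2-d $\rho$-variation, $\rho<2$. We extend this result to integrands $af(Z)$ which are no longer controlled. Here $a$ is a controlled process, $Z$ is a Malliavin smooth controlled process which is locally nondeterministic of index $\ka\in[0,2\rho]$, and $f$ has only $2\rho-1-\ka/2$ derivatives in the Sobolev sense, or slightly more in the H\"older sense. The exponent is optimal for $\ka=0$ and for $\ka\ge1$. When $Z$ solves an elliptic equation driven by a multidimensional fractional Brownian motion with $1/4<H<1/2$, we obtain a necessary and sufficient condition: for compactly supported $f\in L^2$, the trapezoid sums of $f(Z)$ away from time $0$ converge in $L^2$ exactly when $f\in W^{1/(2H)-1,2}$.
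\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Rough paths theory \cite{Ly,Gu} defines the integral of a process $y$ against an irregular signal $X:[0,1]\to\R^d$ as a limit of Riemann sums compensated by iterated integrals of $X$. When $X$ is random one may hope to do without the compensation. The natural candidate along a partition $\cp=\{t_k\}$ is the trapezoid sum
\begin{equation}\label{eq:tr}
\tr^{\cp}(y)=\sum_k\frac{y_{t_k}+y_{t_{k+1}}}{2}\,(X_{t_{k+1}}-X_{t_k}).
\end{equation}
Liu, Selk and Tindel \cite[Theorem 3.12]{LST} proved that these sums converge in probability to the rough integral if $y$ is controlled by $X$ and $X$ is Gaussian, with a covariance of finite 2-d $\rho$-variation for some $\rho<2$. In a H\"older setting and along uniform partitions, they obtained almost sure convergence.

The sum \eqref{eq:tr} makes sense for every $y$, so one can ask how much of the controlled structure it needs. A typical integrand is $y=f(Z)$, where $Z$ solves
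\begin{equation}\label{eq:rde}
dZ_t=V_0(Z_t)\,dt+V(Z_t)\,d\bX_t,\qquad Z_0=z\in\R^n .
\end{equation}
The theorem of \cite{LST} applies when $f$ has three derivatives, and the usual pathwise estimates require more than $2\rho-1$. Earlier work falls into three groups.

\begin{enumerate}[wide,labelindent=0pt,label=(\roman*)]
\item \emph{Controlled integrands.} The one-dimensional fractional Brownian motion (fBm) is treated in \cite{LT}. A pathwise criterion for uncompensated sums is given in \cite{DKP}, and rough integrals are compared with symmetric Stratonovich integrals in \cite{OR}.

\item \emph{Irregular functions of the noise.} For Brownian motion, F\"ollmer, Protter and Shiryaev \cite{FPS} allow $f\in L^2_{\rm loc}$. For a fBm $B$ with $1/4<H<1/2$, Matsuda and Perkowski \cite{MP} prove that the trapezoid sums of $f(B)$ converge when $f$ is H\"older of order larger than $1/(2H)-1$. They also reach $H>1/6$ for gradients. Theirs is the closest earlier result. The same exponent is visible in the regularity of fractional currents \cite{FGR}.

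\item \emph{Irregular functions of solutions.} For $H>1/3$, Matsuda and Mayorcas \cite{MM} estimate integrals of H\"older functions of adapted elliptic controlled processes by stochastic sewing. A pathwise approach to irregular coefficients is developed in \cite{HTV}.
\end{enumerate}

We treat irregular integrands for the whole Gaussian class of \cite{LST}, with arbitrary controlled weights, and we determine the exact condition for solutions of \eqref{eq:rde}. Here is an informal version of our results; the precise statements are Theorems \ref{thm:main} and \ref{thm:iff}.

\begin{theorem}\label{thm:intro}
Let $X$ be a Gaussian process whose covariance has H\"older-controlled $\rho$-variation, $\rho\in[1,2)$. Let $a$ be a controlled process, possibly anticipating. Let $Z$ be a Malliavin smooth controlled process which is locally nondeterministic of index $\ka\in[0,2\rho]$, and set
\begin{equation}\label{eq:gamma}
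\ga=2\rho-1-\ka/2 .
\end{equation}
\begin{enumerate}[label=\emph{(\roman*)}]
\item If $f$ is locally H\"older of order larger than $\ga$, then $\tr^\cp(af(Z))$ converges in probability as $|\cp|\to0$. It converges almost surely along partitions whose mesh decreases polynomially.
\item If $\ka>0$ and $a$ is H\"older controlled, the sums over $[S,1]$, $S>0$, converge in probability for every $f\in W^{\ga,2}_{\rm loc}$.
\item Let $X$ be a fBm with $d\ge2$ and $1/4<H<1/2$, and let $Z$ solve \eqref{eq:rde} with smooth elliptic coefficients. Then $\ga=1/(2H)-1$. For compactly supported $f\in L^2$, the sums of $f(Z)$ over $[S,1]$ converge in $L^2(\Omega)$ if and only if $f\in W^{\ga,2}$.
\end{enumerate}
\end{theorem}

The index $\ka=0$ imposes no nondeterminism. Hence the case $f\equiv1$ of (i) contains both parts of \cite[Theorem 3.12]{LST}. The case $a\equiv1$, $Z=X=B$ gives the result of \cite{MP} for $1/4<H<1/2$. In (iii) less than one derivative is needed, and $f$ can be discontinuous. For instance, the indicator of a ball is admissible exactly when $H>1/3$.

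The exponent \eqref{eq:gamma} cannot be lowered for $\ka=0$ or $1\le\ka\le2\rho$ (Section \ref{sec:opt}). In particular, any gain over $2\rho-1$ requires an assumption beyond that of \cite{LST}. We do not know whether the exponent is optimal for $0<\ka<1$. At the critical Sobolev regularity we prove neither almost sure convergence nor convergence for weights which are controlled only in $p$-variation.

The proofs work frequency by frequency. On a time interval of length $|\xi|^{-2\rho}$, the process $e^{i\xi\cdot(Z-Z_s)}$ is controlled with norm of order one, and we bound its trapezoid sum together with all its Malliavin derivatives. Nondeterminism then decorrelates distant intervals. This use of nondeterminism goes back to Berman \cite{Be}; see \cite{CG} for additive functionals and \cite{BNOT} for two-point estimates on solutions of \eqref{eq:rde}. The passage from unweighted to weighted sums follows the principle of \cite{LT}, with a bisection of partitions as in \cite{Le}. For the converse, we show that the covariance of the integral is an elliptic pseudodifferential form to leading order.

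Section \ref{sec:prelim} sets up the hypotheses. Section \ref{sec:trap} proves the convergence theorem and gives applications, and Section \ref{sec:opt} deals with optimality. Constants $C,c>0$ never depend on partitions, times or frequencies. The letter $G$ stands for a random variable with moments of all orders.

\section{Preliminary material}\label{sec:prelim}

We write $x_{st}=x_t-x_s$, $\jp\xi=(1+|\xi|^2)^{1/2}$, $e_\xi(x)=e^{i\xi\cdot x}$ and $f=\int\hat f(\xi)e_\xi\,d\xi$. The space $\cac_b^\beta$ is the usual space of bounded H\"older functions, where $\beta$ is taken non-integer except in $\cac^3_b$. The space $W^{\ga,2}$ has norm $\|\jp\cdot^\ga\hat f\|_{L^2}$.

\subsection{Gaussian rough paths and controlled processes}

Let $X=(X^1,\dots,X^d)$ be a continuous centered Gaussian process on $[0,1]$, with $X_0=0$, i.i.d.\ components and covariance $R$. For a rectangle $D$, let $\|R\|^\rho_{\rho\text{-var};D}$ be the supremum of $\sum_{i,j}|E[X^1_{s_is_{i+1}}X^1_{t_jt_{j+1}}]|^\rho$ over the grids in $D$.

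\begin{hyp}\label{hyp:X}
For some $\rho\in[1,2)$ we have $\|R\|_{\rho\text{-var};[s,t]^2}\le C|t-s|^{1/\rho}$ for all $s<t$. We set $H=1/(2\rho)\in(1/4,1/2]$.
\end{hyp}

\begin{remark}\label{rem:time}
Suppose only that $\|R\|_{\rho\text{-var};[0,1]^2}<\infty$, and let $\rho'>\rho$. Let $\omega(D)$ be the analogous supremum, with exponent $\rho'$, over all partitions of $D$ into rectangles. By \cite[Theorem 1]{FV2}, $\omega$ is a 2-d control, and $\omega([0,1]^2)\le C\|R\|^{\rho'}_{\rho\text{-var};[0,1]^2}$. Using $t+\omega([0,t]^2)$ as a new clock gives Hypothesis \ref{hyp:X} with exponent $\rho'$. Trapezoid sums and $p$-variations are invariant under this change, so no generality is lost with respect to \cite{LST}.
\end{remark}

Fix $p\in(3\vee2\rho,4)$ and $\al=1/p$. Thus $1/4<\al<H\wedge1/3$. By \cite[Theorem 15.33]{FV} and rescaling, $X$ has a geometric lift $\bX=(X^w)_{|w|\le3}$, indexed by words in $\{1,\dots,d\}$, with $X^\emptyset=1$. The variable $X^w_{st}$ lies in the sum of the chaoses of order at most $|w|$, and
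\[
\|X^w_{st}\|_{L^2}\le C|t-s|^{|w|H},\qquad |X^w_{st}|\le G|t-s|^{|w|\al}.
\]

\begin{definition}
For continuous real processes $a=(a^w)_{|w|\le2}$, set
\[
r^w_{st}=a^w_t-\sum_{v:\,|vw|\le2}a^{vw}_sX^v_{st},\qquad
\|a\|_p=\sum_{|w|\le2}\Big(\sup|a^w|+\|r^w\|_{p/(3-|w|)\text{-var}}\Big).
\]
Define $\|a\|_\al\ge\|a\|_p$ in the same way, with the $(3-|w|)\al$-H\"older norm of $r^w$. We call $a$ \emph{controlled} if $\|a\|_p<\infty$ a.s., and \emph{H\"older controlled} if $\|a\|_\al<\infty$ a.s. We identify $a$ with $a^\emptyset$.
\end{definition}

No adaptedness is required. We use two standard facts \cite{FH,Gu}. First, the rough integral of a controlled process $y$ with remainders $r^w$ exists and satisfies
\begin{equation}\label{eq:sew}
\Big|\int_s^ty\,d\bX^j-\sum_{|w|\le2}y^w_sX^{wj}_{st}\Big|\le G\sum_{|w|\le2}\|r^w\|_{p/(3-|w|)\text{-var};[s,t]}\,|t-s|^{(|w|+1)\al}.
\end{equation}
Second, if $Z$ is controlled and $\|Z\|_p$ has all moments, then
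\begin{equation}\label{eq:comp}
\|a\,g(Z)\|_p\le G\,\|a\|_p\|g\|_{\cac_b^3}.
\end{equation}
All integrands are scalar, so that sums and integrals are vectors with $d$ coordinates.

\subsection{Malliavin smooth controlled processes}

Let $\ch$ be the Hilbert space of Wiener integrands of $X$. Let $\|\cdot\|_{m,q}$ and $\D^\infty$ be the Malliavin--Sobolev norms and their common domain \cite{Nu}. For a family of random variables $F$ and numbers $c_F$ we write
\[
F=O(c_F)\quad\text{if}\quad\|F\|_{m,q}\le C_{m,q}\,c_F\ \text{ for all }m,q .
\]
Such bounds can be multiplied. On a finite sum of chaoses all these norms are equivalent to the $L^2$ norm, whence $X^w_{st}=O(|t-s|^{|w|H})$.

\begin{definition}
Let $J$ be an interval of length at most $\tau\le1$. A family $U=(U^w)_{|w|\le2}$ with remainders $r^w$ is \emph{smooth at scale $\tau$} on $J$ if, for $u<v$ in $J$,
\[
U^w_u=O(\tau^{-|w|H}),\qquad r^w_{uv}=O\big(\tau^{-|w|H}(|v-u|/\tau)^{(3-|w|)\al}\big).
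\]
\end{definition}

\begin{lemma}\label{lem:stab}
The following statements hold with uniform constants.
\begin{enumerate}[label=\emph{(\alph*)}]
\item Smoothness at scale $\tau$ implies smoothness at scale $\tau'\le\tau$ on subintervals of length at most $\tau'$.
\item For $|w|\le2$, the process $\tau^{-|w|H}X^w_{s\,\cdot}$ is smooth at scale $\tau$ on $[s,s+\tau]$.
\item If $Z$ is smooth at scale $1$, then $\tau^{-H}Z_{s\,\cdot}$ is smooth at scale $\tau$ on $[s,s+\tau]$.
\item If $U_1,\dots,U_k$ are smooth at scale $\tau$, and $g$ is smooth with all derivatives of polynomial growth, then $g(U_1,\dots,U_k)$ is smooth at scale $\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (a) is immediate. In (b) the remainders vanish by Chen's relation. Item (c) follows from the definition because $3\al>H$, which also gives $Z_{st}=O(|t-s|^H)$. For (d), rescale time by $\tau$ and $X$ by $\tau^H$ to reduce to $\tau=1$. Set $g(U)^i=\nabla g(U)U^i$ and $g(U)^{ij}=\nabla g(U)U^{ij}+\nabla^2g(U)(U^i,U^j)$. Use Taylor's formula with integral remainder and $X^iX^j=X^{ij}+X^{ji}$. Each term of the remainder of index $w$ is then a product of $O(1)$ factors and of increments of total order at least $(3-|w|)\al$.
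\end{proof}

\subsection{Local nondeterminism}

\begin{hyp}\label{hyp:Z}
The process $Z$ is $\R^n$-valued, controlled and smooth at scale $1$ on $[0,1]$, and $\|Z\|_\al$ has all moments. For some $\ka\in[0,2\rho]$, called the \emph{index}, and all $N,M\ge1$, there are $C,m,q$ such that
\begin{equation}\label{eq:nd}
\Big|E\Big[F\exp\Big(i\eta_1\cdot Z_{u_1}+i\sum_{k=2}^N\eta_k\cdot Z_{u_{k-1}u_k}\Big)\Big]\Big|\le\frac{C\,\|F\|_{m,q}}{\big(1+\max_k(u_k-u_{k-1})|\eta_k|^\ka\big)^{M}}
\end{equation}
for all $0=u_0\le u_1\le\dots\le u_N\le1$, $\eta_k\in\R^n$ and $F\in\D^\infty$.
\end{hyp}

For $\ka=0$ condition \eqref{eq:nd} is void. For $\ka>0$ it implies that $Z_t$ has a Schwartz density, uniformly in $t\in[S,1]$ for any $S>0$. Examples are given in Section \ref{sec:appl}.

\section{The trapezoid rule}\label{sec:trap}

We assume Hypotheses \ref{hyp:X} and \ref{hyp:Z}, and define $\ga\ge0$ by \eqref{eq:gamma}. Let $S\in[0,1)$ and let $\cp=\{t_k\}$ be a deterministic partition of $[S,1]$. The intervals $[t_k,t_{k+1}]$ are called cells. For $s<t$ in $\cp$, we write $\tr_{st}(y)$ for the sum \eqref{eq:tr} restricted to the cells of $[s,t]$.

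\subsection{Two preliminary lemmas}

Fix $s<t$ in $\cp$ and let $\ct_0=\{[s,t]\}$. If $[u,v]\in\ct_j$ is not a cell, choose a cell $[t_k,t_{k+1}]$ containing its midpoint. Its children are the nondegenerate intervals among $[u,t_k]$, $[t_k,t_{k+1}]$ and $[t_{k+1},v]$. Let $\ct_{j+1}$ be the set of all these children.

This tree is finite and its leaves are the cells. For $j\ge1$ we have $\#\ct_j\le3\cdot2^{j-1}$, and the members of $\ct_j$ and their parents have length at most $2^{1-j}(t-s)$. For $[u,v]\in\ct_j$, let $\hat u$ be the left endpoint of its parent. For fixed $j$, the nondegenerate intervals $[\hat u,u]$ form two non-overlapping families.

\begin{lemma}\label{lem:tree}
Let $L_{uv}$, for $u<v$ in $\cp$, be linear functionals on controlled processes which are additive in the interval $[u,v]$. Then
\begin{equation}\label{eq:tree}
L_{st}(a)=\sum_wa^w_sL_{st}(X^w_{s\,\cdot})+\sum_{j\ge1}\sum_{[u,v]\in\ct_j}\sum_wr^w_{\hat uu}L_{uv}(X^w_{u\,\cdot})+\sum_{s\le t_k<t}L_{t_kt_{k+1}}(r^\emptyset_{t_k\,\cdot}).
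\end{equation}
\end{lemma}

\begin{proof}
Set $\Pi_u=\sum_wa^w_uX^w_{u\,\cdot}$. We have $a-\Pi_u=r^\emptyset_{u\,\cdot}$, and Chen's relation gives $\Pi_u-\Pi_{\hat u}=\sum_wr^w_{\hat uu}X^w_{u\,\cdot}$. Telescope along the branches of the tree.
\end{proof}

The next lemma restates the finite chaos estimates of \cite{LST} in scale invariant form.

\begin{lemma}\label{lem:chaos}
There is $\ep_0>0$ such that, for $|w|\le2$ and $s<t$ in $\cp$,
\[
\tr_{st}(X^w_{s\,\cdot})-\int_s^tX^w_{s\,\cdot}\,d\bX=O\Big(|t-s|^{(|w|+1)H}\Big(1\wedge\frac{|\cp|}{t-s}\Big)^{\ep_0}\Big).
\]
In particular $\tr_{st}(X^w_{s\,\cdot})=O(|t-s|^{(|w|+1)H})$.
\end{lemma}

\begin{proof}
The process $(t-s)^{-H}X_{s,s+(t-s)\,\cdot}$ satisfies Hypothesis \ref{hyp:X} with the same constant, so we may take $[s,t]=[0,1]$. Write $X^w_k=X^w_{t_kt_{k+1}}$ and $A_k^{ij}=\frac12(X^{ij}_k-X^{ji}_k)$. By Chen's relation and the shuffle identity, the $j$-th coordinate of the difference is $0$ for $w=\emptyset$ and $-\sum_kA^{ij}_k$ for $w=i$. For $w=il$ it is
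\[
-\sum_kX^i_{0t_k}A^{lj}_k+\frac12\sum_k\big(X^{ijl}_k+X^{jil}_k-X^{ilj}_k\big).
\]
Let $\rho'\in(\rho,2)$ and let $\omega$ be the control of Remark \ref{rem:time}. By \cite[Lemma 3.5, Proposition 3.7, Lemma 3.8]{LST}, each of $\sum_kA_k^{ij}$, $\sum_kX_k^{ijl}$ and $\sum_kX^i_{0t_k}A_k^{lj}$ has $L^2$ norm at most
\[
C\max_k\omega([t_k,t_{k+1}]\times[0,1])^{\ep}.
\]
Here $C$ and $\ep>0$ depend only on $\rho'$, $d$ and a bound for $\omega([0,1]^2)$. Rectangular increments of $R$ inside such a strip are at most $C|\cp|^H$. Comparing with the control of exponent $\rho''\in(\rho,\rho')$, we see that the maximum is at most $C|\cp|^{\ep H(\rho'-\rho'')}$. Equivalence of norms on finite chaoses concludes the proof.
\end{proof}

\subsection{Upper bounds for weighted sums}

\begin{lemma}\label{lem:weight}
Let $s<t$ be in $\cp$ and $q\ge1$.

\emph{(i)} There is $\theta_0>0$, independent of $q$, such that every controlled process $y$ satisfies
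\[
\Big\|\tr_{st}(y)-\int_s^ty\,d\bX\Big\|_{L^q}\le C|\cp|^{\theta_0}\,\big\|\,\|y\|_p\big\|_{L^{2q}}.
\]

\emph{(ii)} Let $g$ be any process such that, for $|w|\le2$ and $u<v$ in $\cp\cap[s,t]$,
\[
\|\tr_{uv}(X^w_{u\,\cdot}\,g)\|_{L^q}\le A|v-u|^{(|w|+1)H},\qquad\|g_vX_{uv}\|_{L^q}\le A|v-u|^H .
\]
Suppose that $\|a\|_\al\le1$ a.s., or that $\|a\|_p\le1$ a.s.\ and $q\ge p/(p-3)$. Then $\|\tr_{st}(ag)\|_{L^q}\le CA$.
\end{lemma}

\begin{proof}
Let $a$ be as in (ii), and let $(\zeta_{uv})_{[u,v]\in\ct_j}$ satisfy $\|\zeta_{uv}\|_{L^q}\le A2^{-j\nu}$. Then
\begin{equation}\label{eq:gen}
\Big\|\sum_{[u,v]\in\ct_j}r^w_{\hat uu}\,\zeta_{uv}\Big\|_{L^q}\le CA\,2^{-j(\nu+(3-|w|)\al-1)},
\end{equation}
and the same holds with $r^w_{uv}$ in place of $r^w_{\hat uu}$. For H\"older weights this is the triangle inequality. Otherwise, apply H\"older's inequality to the sum, with exponents $p/(3-|w|)$ and $q_w=p/(p-3+|w|)\le q$. The first factor is bounded. By Minkowski's inequality, the second has $L^q$ norm at most $(\#\ct_j)^{1/q_w}A2^{-j\nu}$. This gives \eqref{eq:gen}.

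For (ii), use \eqref{eq:tree} with $L_{uv}(y)=\tr_{uv}(yg)$. The term attached to a cell $[u,v]$ in the last sum is $\frac12r^\emptyset_{uv}g_vX_{uv}$, and we group these terms by generation. By \eqref{eq:gen} with $\nu=(|w|+1)H$, generation $j$ contributes at most $CA2^{-j(4\al-1)}$. This is summable.

For (i), divide $y$ by $\|y\|_p$ and use the Cauchy--Schwarz inequality. It then suffices to treat $\|y\|_p\le1$ and large $q$. Take $L_{uv}=\tr_{uv}-\int_u^v$ and $0<\ep<\ep_0\wedge(4\al-1)$. By Lemma \ref{lem:chaos} and \eqref{eq:gen} with $\nu=(|w|+1)H-\ep$, the first two terms of \eqref{eq:tree} are at most $C|\cp|^\ep$ in $L^q$. By \eqref{eq:sew} and H\"older's inequality, the last one is at most
\[
G\sum_w\Big(\sum_k|t_{k+1}-t_k|^{(|w|+1)\al q_w}\Big)^{1/q_w}\le G|\cp|^{4\al-1}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:local}
If $U$ is smooth at scale $\tau$ on $[s,t]$, with $s<t$ in $\cp$, then $\tr_{st}(U)=O(|t-s|^H)$.
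\end{lemma}

\begin{proof}
Apply \eqref{eq:tree} with $L=\tr$ and use Lemma \ref{lem:chaos}. Since $t-s\le\tau$, the first sum is $O(|t-s|^H)$. Each term of generation $j$, including those attached to cells, is $O(2^{-4\al j}|t-s|^H)$. There are at most $C2^j$ such terms, and $4\al>1$.
\end{proof}

We now cut a trapezoid sum into blocks of a prescribed length, which need not be related to the mesh. Fix $s<t$ in $\cp$ and $0<\tau\le t-s$. The \emph{blocks} are those intervals $J=[s+k\tau,s+(k+1)\tau)\cap[s,t]$ which meet $\cp$. Let $s_J$ be the left endpoint of $J$, and put
\[
\tr_J(y)=\frac12\sum_{t_k\in J}y_{t_k}X_{t_{k-1}\vee s,\,t_{k+1}\wedge t},\qquad\text{so that}\qquad\tr_{st}=\sum_J\tr_J .
\]
At most two cells of $[s,t]$ have exactly one endpoint in $J$. Let $\ell_J$ be $\tau$ plus their lengths. Then $\sum_J\ell_J\le4(t-s)$ and $\ell_J\ge\tau$. As $2H\le1$, we get
\begin{equation}\label{eq:ell}
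\sum_J\ell_J^{2H}\le4\,\tau^{2H-1}(t-s).
\end{equation}
Moreover, $\tr_J(U)$ is a trapezoid sum inside $J$ plus one term for each of those cells. Lemma \ref{lem:local} therefore gives
\begin{equation}\label{eq:block}
\tr_J(U)=O(\ell_J^H)\quad\text{whenever $U$ is smooth at scale $\tau$ on }J .
\end{equation}
In particular, let $U$ be smooth at scale $t-s$ on $[s,t]$ and let $|\xi|\le C\tau^{-H}$. By Lemma \ref{lem:stab},
\begin{equation}\label{eq:psi}
\tr_J(Ue_\xi(Z))=e^{i\xi\cdot Z_{s_J}}\Psi_J(\xi),\qquad\Psi_J(\xi):=\tr_J\big(Ue^{i\xi\cdot Z_{s_J\cdot}}\big)=O(\ell_J^H).
\end{equation}

\subsection{Upper bounds for irregular integrands}

In the next two propositions, $s<t$ are points of $\cp$ and $U$ is a real process which is smooth at scale $t-s$ on $[s,t]$.

\begin{proposition}\label{prop:holder}
If $\beta>\ga$ and $q\ge1$, then $\|\tr_{st}(Uf(Z))\|_{L^q}\le C|t-s|^H\|f\|_{\cac_b^\beta}$.
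\end{proposition}

\begin{proof}
Replace $U$ by $U\jp Z^{2n}$ and $f$ by $f\jp\cdot^{-2n}$. We may then assume that $f$ is real and $\|f\|_{\cac^\beta_b}+\|f\|_{L^2}\le1$. We take $q$ an even integer and work with one coordinate of the sum.

\smallskip\noindent\textbf{Step 1: One block.}
Let $g$ be bounded with spectrum in $\{|\xi|\le\la\}$, and let $\tau=\la^{-1/H}\le t-s$. Choose a Schwartz function $\phi$ whose convolution multiplier equals $1$ on the unit ball. Then
\[
\tr_J(Ug(Z))=\int_{\R^n}g(Z_{s_J}+x/\la)\,\tr_J\big(U\phi(\la Z_{s_J\cdot}-x)\big)\,dx .
\]
The derivatives of $\jp x^{n+1}\phi(\cdot-x)$ have polynomial growth, uniformly in $x$. Hence Lemma \ref{lem:stab} and \eqref{eq:block} yield
\begin{equation}\label{eq:one}
\|\tr_J(Ug(Z))\|_{L^q}\le C\|g\|_\infty\,\ell_J^H .
\end{equation}
Let $\la_0=(t-s)^{-H}$. Take a Littlewood--Paley decomposition into real functions $f=f^\flat+\sum_\la f_\la$, with $\la=2^j\la_0$, $j\ge1$. Here $f^\flat$ has spectrum in $\{|\xi|\le\la_0\}$ and $\|f^\flat\|_\infty\le C$. The function $f_\la$ has spectrum in $\{\la/4\le|\xi|\le\la\}$, with $\|f_\la\|_\infty\le C\la^{-\beta}$ and $\|\hat f_\la\|_{L^1}\le C\la^{n/2}$.

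For $f^\flat$ there are two blocks, and \eqref{eq:one} gives the desired bound. For $f_\la$, take $\tau=\la^{-1/H}$ and expand the $q$-th moment as a sum over tuples $(J_1,\dots,J_q)$ of blocks. Fix $0<\ep<\beta-\ga$ and let $\delta=\la^{\ep-\ka}\ge\tau$. Call a tuple \emph{separated} if some $s_{J_i}$ is at distance at least $\delta$ from $0$ and from all $s_{J_l}$ with $l\ne i$.

\smallskip\noindent\textbf{Step 2: Separated tuples.}
Relabel the blocks so that $u_k=s_{J_k}$ is nondecreasing. By \eqref{eq:psi}, the tuple contributes
\[
\int\prod_k\hat f_\la(\xi_k)\;E\Big[\prod_k\Psi_{J_k}(\xi_k)\,e^{i\sum_k\xi_k\cdot Z_{u_k}}\Big]d\xi .
\]
The phase has the form in \eqref{eq:nd} with $\eta_k=\sum_{l\ge k}\xi_l$. We have $\xi_i=\eta_i-\eta_{i+1}$, where $\eta_{q+1}=0$. So one of $\eta_i,\eta_{i+1}$ has size at least $\la/8$, and its time gap is at least $\delta$. The expectation is thus at most $C_M\la^{-\ep M}$ for every $M$. The number of tuples and $\|\hat f_\la\|_{L^1}$ are polynomial in $\la$. Separated tuples therefore contribute at most $C\la^{-2q}$ in total.

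\smallskip\noindent\textbf{Step 3: The other tuples.}
By \eqref{eq:one}, each of them contributes at most $C\la^{-\beta q}\prod_k\ell_{J_k}^H$. Let $b_m$ be the sum of $\ell_J^H$ over the blocks with $s_J\in[m\delta,(m+1)\delta)$. By the Cauchy--Schwarz inequality and \eqref{eq:ell},
\[
\sum_mb_m^2\le C\delta\tau^{-1}\tau^{2H-1}(t-s)=C\la^{2\ga+\ep}(t-s).
\]
Join two of the points $0,s_{J_1},\dots,s_{J_q}$ when their distance is less than $\delta$. Each connected component either contains $0$ or has at least two blocks. Summing over the positions of a component with $k$ blocks gives at most $C\max_mb_m^k$ in the first case, and $C\sum_mb_m^k$ in the second. Both are at most $C(\sum_mb_m^2)^{k/2}$. Together with Step 2, this shows that
\[
\|\tr_{st}(Uf_\la(Z))\|_{L^q}\le C\la^{\ga+\ep/2-\beta}|t-s|^{1/2}+C\la^{-2}.
\]
Summing over $\la=2^j\la_0$ finishes the proof.
\end{proof}

\begin{proposition}\label{prop:sobolev}
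Let $\ka>0$ and $S>0$. Then, for every $M$,
\begin{equation}\label{eq:kernel}
\Big|E\Big[\tr_{st}(Ue_\xi(Z))\cdot\overline{\tr_{st}(Ue_\eta(Z))}\Big]\Big|\le C_M|t-s|^{2H}\jp\xi^\ga\jp\eta^\ga\jp{\xi-\eta}^{-M}.
\end{equation}
Consequently $\|\tr_{st}(Uf(Z))\|_{L^2}\le C|t-s|^H\|f\|_{W^{\ga,2}}$. We also have $\|f(Z_t)X_{st}\|_{L^2}\le C|t-s|^H\|f\|_{L^2}$.
\end{proposition}

\begin{proof}
Let $\mu=\max(1,|\xi|,|\eta|)$ and use blocks of length $\tau=(t-s)\wedge\mu^{-1/H}$. For $s_J\le s_{J'}$, the phase coming from \eqref{eq:psi} is
\[
(\xi-\eta)\cdot Z_{s_J}-\eta\cdot Z_{s_Js_{J'}},
\]
and the other case is symmetric. We have $s_J\ge S$ and $\mu\le2\jp\eta\jp{\xi-\eta}$. Hence \eqref{eq:nd} with $N=2$ gives
\begin{equation}\label{eq:pair}
\Big|E\Big[\tr_J(Ue_\xi(Z))\cdot\overline{\tr_{J'}(Ue_\eta(Z))}\Big]\Big|\le\frac{C_M\,\ell_J^H\ell_{J'}^H\,\jp{\xi-\eta}^{-M}}{(1+|s_J-s_{J'}|\mu^\ka)^{3}}.
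\end{equation}
If $\tau=t-s$ there are two blocks, and \eqref{eq:kernel} follows. Otherwise $\sum_{J'}(1+|s_J-s_{J'}|\mu^\ka)^{-3}\le C\mu^{1/H-\ka}$. By \eqref{eq:ell}, the sum of \eqref{eq:pair} over $J,J'$ is then at most
\[
C_M\jp{\xi-\eta}^{-M}\mu^{1/H-\ka}\tau^{2H-1}(t-s)=C_M\jp{\xi-\eta}^{-M}\mu^{2\ga}(t-s).
\]
This implies \eqref{eq:kernel}.

For Schwartz functions $f$, the Sobolev bound follows from \eqref{eq:kernel} by Fourier inversion and Schur's test. The last assertion is obtained in the same way from \eqref{eq:nd} with $N=1$ and $F=|X_{st}|^2$. Both bounds extend by density, since each $Z_{t_k}$ has a bounded density.
\end{proof}

\subsection{Convergence of the trapezoid rule}

Fix an even function $\varphi\in C_c^\infty(\R^n)$ with integral $1$. Set $\varphi_\ep=\ep^{-n}\varphi(\cdot/\ep)$ and $f_\ep=\varphi_\ep*f$.

\begin{theorem}\label{thm:main}
Assume Hypotheses \ref{hyp:X} and \ref{hyp:Z}, and let $\ga=2\rho-1-\ka/2$. Let $a$ be a controlled process and let $\cp$ range over the deterministic partitions of $[S,1]$. In each of the two cases below, the limit
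\[
\mathcal I=\lim_{\ep\to0}\int_S^1af_\ep(Z)\,d\bX
\]
exists in probability, and $\tr^\cp(af(Z))\to\mathcal I$ in probability as $|\cp|\to0$. If $f\in\cac^3$, then $\mathcal I$ is the rough integral of $af(Z)$.

\emph{(i)} $S\ge0$ and $f\in\cac^\beta_{\rm loc}$ with $\beta>\ga$. In this case the convergence is almost sure along every sequence with $|\cp_k|\le Ck^{-c}$ for some $c>0$. Moreover, there is $\theta>0$ such that, if $f\in\cac_b^\beta$ and $\|a\|_p\le1$, then
\begin{equation}\label{eq:rate}
\|\tr^\cp(af(Z))-\mathcal I\|_{L^q}\le C_q\|f\|_{\cac_b^\beta}|\cp|^\theta\qquad\text{for all }q\ge1 .
\end{equation}

\emph{(ii)} $S>0$, $\ka>0$, $a$ is H\"older controlled and $f\in W^{\ga,2}_{\rm loc}$. If $f\in W^{\ga,2}$ and $\|a\|_\al\le1$, the convergence holds in $L^2(\Omega)$.
\end{theorem}

\begin{proof}
We may divide $a$ by a random constant, and localize on the events $\{\sup|Z|\le K\}$. It therefore suffices to treat $f\in\cac_b^\beta$ and $\|a\|_p\le1$ in case (i), and $f\in W^{\ga,2}$ and $\|a\|_\al\le1$ in case (ii).

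In case (i), let $q$ be large and $\mathcal F=\cac_b^{\beta'}$, where $\ga<\beta'<\beta$ and $\beta-\beta'\le1$. In case (ii), let $q=2$ and $\mathcal F=W^{\ga,2}$. Apply Proposition \ref{prop:holder} or \ref{prop:sobolev} on each $[u,v]$ with $U=|v-u|^{-|w|H}X^w_{u\,\cdot}$. This verifies the assumptions of Lemma \ref{lem:weight}(ii), so that
\[
\|\tr^\cp(ag(Z))\|_{L^q}\le C\|g\|_{\mathcal F}\qquad\text{for all }g\in\mathcal F\text{ and all }\cp .
\]
If in addition $g\in\cac_b^3$, then Lemma \ref{lem:weight}(i) and \eqref{eq:comp} show that these sums converge in $L^q$ to the rough integral, which obeys the same bound. Since $f_\ep\to f$ in $\mathcal F$, the limit $\mathcal I$ exists in $L^q$, and
\[
\|\tr^\cp(af(Z))-\mathcal I\|_{L^q}\le C\|f-f_\ep\|_{\mathcal F}+C\|f_\ep\|_{\cac_b^3}|\cp|^{\theta_0}.
\]
Letting $|\cp|\to0$ and then $\ep\to0$ proves convergence. In case (i) the right side is at most $C\|f\|_{\cac_b^\beta}(\ep^{\beta-\beta'}+\ep^{-3}|\cp|^{\theta_0})$. The choice $\ep=|\cp|^{\theta_0/4}$ gives \eqref{eq:rate}. Almost sure convergence follows from the Borel--Cantelli lemma with $q>1/(c\theta)$. Finally, for $f\in\cac^3$ the limit is identified by Lemma \ref{lem:weight}(i).
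\end{proof}

\begin{remark}
In (ii), the sums converge in probability for $S=0$ as well, provided that $Z_0$ is deterministic and $f$ is $\cac^\beta$ near $Z_0$ for some $\beta>\ga$. Indeed, by (i) we may subtract a H\"older function and assume that $f$ vanishes on a ball around $Z_0$. For small $S'>0$, with high probability $Z$ stays in this ball during $[0,2S']$. On that event, if $|\cp|\le S'$, the sum equals the sum along the partition of $[S',1]$ induced by $\cp$.
\end{remark}

\subsection{Applications}\label{sec:appl}

We check \eqref{eq:nd} by Malliavin integration by parts \cite[Proposition 2.1.4]{Nu}, in the following form. Suppose that $Y=O(1)$ is real and that $\|DY\|_\ch^{-1}$ has uniformly bounded moments of all orders. Then for each $M$ there are $C,m,q$ such that
\begin{equation}\label{eq:ibp}
|E[Fe^{i\Lambda Y}]|\le C(1+\Lambda)^{-M}\|F\|_{m,q},\qquad\Lambda\ge0 .
\end{equation}
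We write $\Delta_k=u_k-u_{k-1}$.

\smallskip\noindent\textbf{(i) Gaussian processes.}
Under Hypothesis \ref{hyp:X}, the process $Z=X$ always has index $0$. By \eqref{eq:ibp} it has index $\ka>0$ as soon as, for every $N$,
\[
\operatorname{Var}\Big(\sum_{k=1}^N\eta_kX^1_{u_{k-1}u_k}\Big)\ge c_N\max_k\eta_k^2\Delta_k^{2/\ka}.
\]
A fBm with Hurst parameter $1/\ka\in(0,1)$ satisfies this inequality \cite{Be,Pi}, and so does its sum with any independent Gaussian process. A fBm with $H\in(1/4,1/2]$ satisfies Hypothesis \ref{hyp:X} with $\rho=1/(2H)$ \cite{FV2}.

\smallskip\noindent\textbf{(ii) Elliptic equations.}
Let $X=B$ be a fBm with $H\in(1/4,1/2]$. Let $Z$ solve \eqref{eq:rde}, where
\begin{equation}\label{eq:elliptic}
V_0,V\in C_b^\infty,\qquad|V(x)^{\top}\xi|\ge c|\xi|\quad\text{for all }x,\xi\in\R^n .
\end{equation}

\begin{proposition}\label{prop:rde}
The process $Z$ satisfies Hypothesis \ref{hyp:Z} with $\ka=1/H$. Hence Theorem \ref{thm:main} applies with $\ga=1/(2H)-1$.
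\end{proposition}

\begin{proof}
Let $\Phi_t$ be the Jacobian of the flow. We use the following known facts; see \cite{CLL,In,BNOT,GOT}.
\begin{itemize}
\item For every $\al'<H\wedge1/3$, the processes $Z$ and $\Phi$ are $\al'$-H\"older controlled, with norms having all moments. The $Z^w$ are smooth bounded functions of $Z$ for $w\neq\emptyset$.
\item The variable $\sup_t(|\Phi_t|+|\Phi_t^{-1}|)$ has all moments.
\item We have $Z_t=O(1)$ and $D_uZ_t=\Phi_t\Phi_u^{-1}V(Z_u)\mathbf 1_{u\le t}$.
\end{itemize}

The remainders $r^w_{st}$ of $Z$ are thus $O(1)$, and at most $C|t-s|^{(3-|w|)\al'}$ in each $L^q$, where we take $\al'>\al$. Meyer's inequalities give the interpolation bound $\|F\|_{m,q}\le C\|F\|_{L^q}^{1-m/m'}\|F\|_{m',q}^{m/m'}$. Taking $m'$ large shows that $Z$ is smooth at scale $1$. The first order expansion of $\Phi$, together with $2\al>H$, gives $\|\Phi_{st}\|_{L^q}\le C|t-s|^H$.

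Set $Y=\sum_k\eta_k\cdot Z_{u_{k-1}u_k}$ and $\Lambda=\max_k\Delta_k^H|\eta_k|$, so that $Y=O(\Lambda)$. The variable
\[
\Gamma=1+\sup_t(|\Phi_t|+|\Phi^{-1}_t|)+\sum_{k:\,\Delta_k>0}\Delta_k^{-H}|\Phi_{u_{k-1}u_k}|
\]
has uniformly bounded moments. For $u\in(u_{k-1},u_k)$ we have
\[
D_uY=\zeta_k^\top\Phi_u^{-1}V(Z_u),\qquad\zeta_k=\Phi_{u_k}^\top\eta_k+\sum_{l>k}\Phi_{u_{l-1}u_l}^\top\eta_l .
\]
The norm of $\ch$ is a multiple of the homogeneous Sobolev norm of order $1/2-H$. By Sobolev's embedding it dominates the norm of $L^{1/H}$. Ellipticity therefore gives $\|DY\|_\ch\ge c\,\Delta_k^H|\zeta_k|/\Gamma$, and so
\[
\Delta_k^H|\eta_k|\le C\Gamma^2\Big(\|DY\|_\ch+\sum_{l>k}\Delta_l^H|\eta_l|\Big).
\]
Backward induction on $k$ yields $\Lambda\le C\Gamma^{2N}\|DY\|_\ch$. Now \eqref{eq:nd} follows from \eqref{eq:ibp} applied to $Y/\Lambda$.
\end{proof}

\section{Optimality of the conditions}\label{sec:opt}

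\subsection{A necessary and sufficient condition for elliptic equations}

\begin{theorem}\label{thm:iff}
Let $B$ be a $d$-dimensional fBm with $d\ge2$ and $1/4<H<1/2$. Let $Z$ solve \eqref{eq:rde} under \eqref{eq:elliptic}, let $0<S<1$, and set $\ga=1/(2H)-1$. For $f\in L^2(\R^n)$ with compact support, the following are equivalent:
\begin{enumerate}[label=\emph{(\alph*)}]
\item $f\in W^{\ga,2}$;
\item the sums $\tr^\cp(f(Z))$ over $[S,1]$ converge in $L^2(\Omega)$ as $|\cp|\to0$;
\item they are bounded in $L^2(\Omega)$ along one sequence of partitions with vanishing mesh.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem \ref{thm:main} and Proposition \ref{prop:rde} give (a)$\Rightarrow$(b), and (b)$\Rightarrow$(c) is clear. Assume (c), and put
\[
K(\xi,\eta)=E\Big[\int_S^1e_\xi(Z)\,d\bB\cdot\overline{\int_S^1e_\eta(Z)\,d\bB}\Big],\qquad Q(g,h)=\iint\hat g(\xi)\overline{\hat h(\eta)}K(\xi,\eta)\,d\xi\,d\eta .
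\]
By Lemma \ref{lem:weight}(i), $K$ is the pointwise limit of the kernels in \eqref{eq:kernel} with $U=1$, and it obeys the same bound. For a Schwartz function $h$, dominated convergence shows that $E[\tr^\cp(f(Z))\cdot\overline{\tr^\cp(h(Z))}]\to Q(f,h)$. Hence (c) and Proposition \ref{prop:sobolev} give
\begin{equation}\label{eq:dual}
|Q(f,h)|\le C\|h\|_{W^{\ga,2}}.
\end{equation}
We shall prove that $Q$ is coercive up to a term of lower order.

\smallskip\noindent\textbf{Step 1: Frozen coefficients.}
For $v\in\R^d$, set $F_L(v,B)=\int_0^Le^{iv\cdot B}\,d\bB$ and $m_L(v)=E|F_L(v,B)|^2$. The component of $F_L$ along $v$ equals $(e^{iv\cdot B_L}-1)/(i|v|)$. Given $v\cdot B$, the $d-1$ orthogonal components are Wiener integrals. Recall that, for $h$ extended by zero,
\[
\|h\|_\ch^2=c_H\iint_{\R^2}|h(t)-h(s)|^2|t-s|^{2H-2}\,ds\,dt,\qquad c_H=H(1-2H)/2 .
\]
Take $h=e^{iv\cdot B}\mathbf 1_{[0,L]}$. The complement of $[0,L]^2$ contributes $L^{2H}$, which is negligible with respect to $L$. Thus, locally uniformly in $v\ne0$,
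\begin{equation}\label{eq:mL}
\lim_{L\to\infty}\frac{m_L(v)}L=4(d-1)c_H\int_0^\infty\big(1-e^{-|v|^2u^{2H}/2}\big)u^{2H-2}\,du=c_*|v|^{2\ga},
\end{equation}
where $0<c_*<\infty$ because $d\ge2$ and $1/4<H<1/2$.

\smallskip\noindent\textbf{Step 2: High frequencies.}
We claim that for fixed $\zeta\in\R^n$, uniformly in the unit vector $\theta$,
\begin{equation}\label{eq:symbol}
\lim_{\la\to\infty}\la^{-2\ga}K(\la\theta,\la\theta-\zeta)=c_*\int_S^1E\big[e^{i\zeta\cdot Z_s}|V(Z_s)^\top\theta|^{2\ga}\big]ds .
\end{equation}
Cut $[S,1]$ into intervals of length $\tau=\la^{-1/H}$, and note that $\la^{-2}\tau^{-1}=\la^{2\ga}$. The bound of Lemma \ref{lem:local} passes to the limit $|\cp|\to0$. So \eqref{eq:psi} and \eqref{eq:pair} also hold for the rough integrals over these intervals, with $\ell_J=\tau$. A pair of intervals at distance $k\tau$ therefore contributes at most $C\la^{-2}(1+k)^{-3}$ to $K$. Form groups of $L$ consecutive intervals. Pairs from different groups contribute at most $C\la^{2\ga}/L$ in total, and the last, incomplete group contributes $o(\la^{2\ga})$.

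Consider a group $[s,s+L\tau]$. Set $\tilde B_u=\la B_{s,s+\tau u}$, which is a fBm, and $\tilde Z_u=\la Z_{s,s+\tau u}$. The group contributes
\[
\la^{-2}E\Big[e^{i\zeta\cdot Z_s}\int_0^Le^{i\theta\cdot\tilde Z}d\tilde\bB\cdot\overline{\int_0^Le^{i(\theta-\zeta/\la)\cdot\tilde Z}d\tilde\bB}\Big].
\]
The process $\tilde Z-V(Z_s)\tilde B$ is controlled by $\tilde B$. Its components at time $0$ are $0$, $0$ and $\tau^HZ^{ij}_s$. Its remainders have H\"older norms at most $\|Z\|_\al\tau^{(|w|-1)H+(3-|w|)\al}$, and all these exponents are positive. Composition and rough integration are locally Lipschitz, with polynomial constants. Hence both integrals differ from $F_L(V(Z_s)^\top\theta,\tilde B)$ by $o(1)$ in $L^2$, uniformly in $s$ and $\theta$.

Next, the covariances between $\tilde B_u$ and $B_t$ are at most $C_L\tau^H$. For square integrable functionals $F$ and $F'$, it follows that
\[
E[F(B)F'(\tilde B)]-E[F(B)]\,E[F'(B)]\longrightarrow0\qquad\text{uniformly in }s .
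\]
Indeed, this holds for cylindrical polynomials by Wick's formula. It extends by density, uniformly on compact subsets of $L^2$, because the law of $\tilde B$ is fixed.

The map $v\mapsto F_L(v,\tilde B)$ is Lipschitz on bounded sets, with a constant whose moments are uniformly bounded. Using a fine partition of unity $(\chi_k)$ in $v$, we can thus approximate $|F_L(v,\tilde B)|^2$ by $\sum_k\chi_k(v)|F_L(v_k,\tilde B)|^2$. The variables $e^{i\zeta\cdot Z_s}\chi_k(V(Z_s)^\top\theta)$ range over a compact subset of $L^2$. Consequently the group contributes
\[
\la^{-2}\Big(E\big[e^{i\zeta\cdot Z_s}m_L(V(Z_s)^\top\theta)\big]+o(1)\Big).
\]
Sum over the groups, let $\la\to\infty$, and then let $L\to\infty$. By \eqref{eq:mL} we obtain \eqref{eq:symbol}.

\smallskip\noindent\textbf{Step 3: Coercivity.}
Let $\pi$ be the integral over $s\in[S,1]$ of the density of $Z_s$. It is a Schwartz function, and it is positive everywhere, since under \eqref{eq:elliptic} the density of $Z_s$ is strictly positive \cite{BNOT}. The function
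\[
b(x,\xi)=c_*\pi(x)\jp{V(x)^\top\xi}^{2\ga}
\]
is a symbol of class $S^{2\ga}_{1,0}$, and $b(x,\xi)\ge c\jp\xi^{2\ga}$ for $x$ in any given ball. G{\aa}rding's inequality \cite[Chapter II]{Ta} states that, for smooth $g$ supported in a fixed ball,
\[
\operatorname{Re}\,\langle b(x,D)g,g\rangle_{L^2}\ge c\|g\|_{W^{\ga,2}}^2-C\|g\|_{L^2}^2 .
\]
The form $\langle b(x,D)g,g\rangle_{L^2}$ has kernel $K_b(\xi,\eta)=\int e^{i(\xi-\eta)\cdot x}b(x,\xi)\,dx$, which obeys the same bound as $K$. Set
\[
\omega_r(\zeta)=\sup_{|\xi|\ge r}\jp\xi^{-\ga}\jp{\xi-\zeta}^{-\ga}\,|K-K_b|(\xi,\xi-\zeta).
\]
Then $\omega_r(\zeta)\le C\jp\zeta^{-n-1}$, and $\omega_r(\zeta)\to0$ as $r\to\infty$ by \eqref{eq:symbol}. Hence $\|\omega_r\|_{L^1}\to0$. By Schur's test the two forms differ by at most $\|\omega_r\|_{L^1}\|g\|^2_{W^{\ga,2}}+C_r\|g\|_{L^2}^2$. Taking $r$ large, we get
\begin{equation}\label{eq:garding}
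Q(g,g)\ge c\|g\|_{W^{\ga,2}}^2-C\|g\|_{L^2}^2 .
\end{equation}

\smallskip\noindent\textbf{Step 4: Conclusion.}
Let $\sigma_\ep$ be the Fourier multiplier of $\varphi_\ep$, with $\ep\le1$. We have $|\nabla\sigma_\ep(\xi)|\le C/\jp\xi$, whence $|\sigma_\ep(\xi)-\sigma_\ep(\eta)|\le C\jp{\xi-\eta}^2/\jp\xi$. Since $\ga<1$, Schur's test gives
\[
|Q(f_\ep,f_\ep)-Q(f,\varphi_\ep*f_\ep)|\le C\|f\|_{L^2}\|f_\ep\|_{W^{\ga,2}}.
\]
Combining this with \eqref{eq:dual} and \eqref{eq:garding}, we obtain $c\|f_\ep\|_{W^{\ga,2}}^2\le C\|f_\ep\|_{W^{\ga,2}}+C$. So $f_\ep$ is bounded in $W^{\ga,2}$, and (a) follows.
\end{proof}

There are compactly supported functions in $\cac_b^\ga\setminus W^{\ga,2}$, for instance a Weierstrass function times a cutoff. Thus, when $\ka=2\rho>2$, the $L^q$ convergence in Theorem \ref{thm:main}(i) can fail already for $\beta=\ga$.

\subsection{Smaller indices}

\begin{proposition}\label{prop:sharp}
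Let $\rho\in[1,2)$, $\ka\in\{0\}\cup[1,2\rho)$ and $0<\beta<2\rho-1-\ka/2$. There are a real Gaussian process $X$ and a function $f\in\cac_b^\beta$ with the following properties. Hypotheses \ref{hyp:X} and \ref{hyp:Z} hold with $Z=X$, and $\tr^\cp(f(X))$ is unbounded in $L^2(\Omega)$ along a sequence of partitions of $[0,1]$ with vanishing mesh.
\end{proposition}

\begin{proof}
A process of index $\ka$ also has every smaller index. By increasing $\ka$ slightly, we may therefore assume $\ka\ne1$.

\smallskip\noindent\textbf{Step 1: The process.}
For $j\ge2$, let $\la_j=2^j$, $\tau_j=\la_j^{-2\rho}$ and $N_j=\lfloor j^{-2}/\tau_j\rfloor$. Choose disjoint intervals $I_j\subset[0,1]$, where $I_j$ consists of $N_j$ consecutive intervals $I_{jk}=[s_{jk},s_{jk}+\tau_j]$. Let $\psi$ be the tent function on $[0,1]$ with $\psi(1/2)=2$, and let $\xi_{jk}$ be independent standard Gaussian variables. Set
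\[
W_t=\sum_{j,k}\la_j^{-1}\xi_{jk}\,\psi\big((t-s_{jk})/\tau_j\big).
\]
This process is continuous, and each of its increments involves at most two summands. Its covariance $R^W$ therefore satisfies
\[
\|R^W\|^\rho_{\rho\text{-var};[s,t]^2}\le C\sum_{j,k}\Big(\frac{|I_{jk}\cap[s,t]|}{\la_j\tau_j}\Big)^{2\rho}\le C|t-s|.
\]
Let $Y$ be an independent fBm with Hurst parameter $1/\ka$ if $\ka>1$, and let $Y=0$ if $\ka=0$. By Section \ref{sec:appl}, $X=W+Y$ satisfies both hypotheses.

\smallskip\noindent\textbf{Step 2: The partitions.}
Choose partitions $\cp_j$ with vanishing mesh whose points in $I_j$ are $s_{jk}+\{0,\frac14,\frac12,1\}\tau_j$. Obtain $\cp_j'$ by deleting the points $s_{jk}+\tau_j/4$. We drop the index $j$ from now on. Since $W_{s_k}=0$, a direct computation gives
\[
\mathcal D:=(\tr^{\cp}-\tr^{\cp'})(e^{i\la X})=\la^{-1}\sum_ke^{i\la Y_{s_k}}\Theta(u_k,v_k),
\]
where
\[
\Theta(u,v)=\tfrac12\big[(e^{iu}-1)v-(e^{iv}-1)u\big],\quad u_k=\xi_k+\la Y_{s_k,s_k+\tau/4},\quad v_k=2\xi_k+\la Y_{s_k,s_k+\tau/2}.
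\]
The terms involving $Y$ in $u_k$ and $v_k$ have standard deviation at most $\ep_j$, where $\ep_j\to0$ because $\ka<2\rho$. Also $c_0:=E\,\Theta(\xi_k,2\xi_k)=i(e^{-1/2}-e^{-2})\ne0$.

Let $\sigma_{kl}^2$ be the variance of $\la(Y_{s_k}-Y_{s_l})$. Gaussian integration gives
\[
E\big[e^{i\la(Y_{s_k}-Y_{s_l})}\Theta(u_k,v_k)\big]=e^{-\sigma_{kl}^2/2}\,E\,\Theta(u_k+i\mu,v_k+i\nu),
\]
with real numbers $|\mu|,|\nu|\le\ep_j\sigma_{kl}$. The right side differs from $c_0e^{-\sigma_{kl}^2/2}$ by at most $C\ep_je^{-\sigma_{kl}^2/4}$.

Put $\Xi=\sum_le^{i\la Y_{s_l}}$, so that $E|\Xi|^2=\sum_{k,l}e^{-\sigma_{kl}^2/2}$. Both this sum and $\sum_{k,l}e^{-\sigma_{kl}^2/4}$ are of order $N_j\la^{2\rho-\ka}$ if $\ka>1$, and equal $N_j^2$ if $\ka=0$. For large $j$ we deduce
\[
\|\mathcal D\|_{L^2}\ge\frac{|E[\mathcal D\,\overline\Xi]|}{\|\Xi\|_{L^2}}\ge c\la^{-1}\|\Xi\|_{L^2}\ge c\,j^{-2}\la^{2\rho-1-\ka/2}.
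\]
On the other hand, $\|e^{i\la\,\cdot}\|_{\cac_b^\beta}\le C\la^\beta$. The maps $f\mapsto\tr^{\cp_j}(f(X))$ and $f\mapsto\tr^{\cp'_j}(f(X))$ thus form an unbounded family of operators from $\cac_b^\beta$ to $L^2(\Omega)$. The uniform boundedness principle provides the function $f$.
\end{proof}

\end{document}
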